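\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lc}{\leq_{\mathrm{cvx}}}
\newcommand{\bmu}{\bar{\mu}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A direct proof of the Brenier--Strassen theorem]{A direct proof of the Brenier--Strassen theorem on $\CAT(\kappa)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gozlan, Malamut and Ohta on Wasserstein projections in convex order on complete separable $\CAT(\kappa)$ spaces.
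We first maximize the dual functional over convex functions, by a diagonal extraction and Fatou's lemma.
One variation then shows that the proximal map of the maximizer sends the source measure to its projection.
This gives existence, uniqueness, duality and regularity together, with no use of weak transport theory or of barycenters.
The weak transport formulation follows from the classical Kantorovich duality.
For $\kappa>0$, we also improve the known $1/2$-H\"older estimate on the optimal map to a sharp Lipschitz estimate.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to prove by elementary means the Brenier--Strassen theorem obtained in \cite{GMO26} for spaces with an upper curvature bound.

Let $(E,d)$ be a complete separable geodesic space, and let $\cP_r(E)$ be the set of Borel probability measures on $E$ with a finite moment of order $r$.
Writing $\Pi(\mu,\nu)$ for the set of couplings of $\mu$ and $\nu$, put
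\[
W_2^2(\mu,\nu):=\inf_{\pi\in\Pi(\mu,\nu)}\int d^2(x,y)\,\pi(dxdy).
\]
For $\eta,\nu\in\cP_1(E)$, the \emph{convex order} relation $\eta\lc\nu$ means that $\int f\,d\eta\le\int f\,d\nu$ whenever $f:E\to\R\cup\{+\infty\}$ is lower semicontinuous (l.s.c.) and convex along geodesics.

In $\R^d$, Brenier's theorem \cite{Bre91} describes $W_2$-optimal plans by gradients of convex functions, and Strassen's theorem \cite{Str65} describes the convex order by martingales.
Gozlan and Juillet \cite{GJ20} combined the two.
They showed that $\mu$ has a unique nearest point in $\{\eta:\eta\lc\nu\}$ (see also \cite{ACJ20}), that a $1$-Lipschitz map transports $\mu$ optimally to this point, and that this map followed by a martingale solves the barycentric weak transport problem of \cite{GRST17}.
Other proofs and extensions can be found in \cite{BBP19,KR24,BPRS25,Rua26}.

Gozlan, Malamut and Ohta carried these results over to $\CAT(\kappa)$ spaces.
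For $\kappa=0$, their theorem reads as follows.

\begin{thmintro}[\cite{GMO26}]\label{thm:BS}
Let $\mu,\nu\in\cP_2(E)$, where $E$ is a complete separable $\CAT(0)$ space.
\begin{enumerate}
\item The function $W_2(\mu,\,\cdot\,)$ has exactly one minimizer $\bmu$ on $\{\eta:\eta\lc\nu\}$.
\item There is exactly one optimal plan from $\mu$ to $\bmu$, and it is induced by a $1$-Lipschitz map $T:\supp\mu\to E$.
\end{enumerate}
\end{thmintro}

It comes with a structure theorem.
Let $C(q):=\{z\in E:\delta_z\lc q\}$ be the set of \emph{convex means} of $q$.
For a probability kernel $p=(p_x)_{x\in E}$, put $\mu p:=\int p_x\,\mu(dx)$.

\begin{thmintro}[\cite{GMO26}]\label{thm:structure}
Under the same assumptions, and with $Qf(x):=\inf_y\{f(y)+d^2(x,y)\}$,
\[
\min_{\eta\lc\nu}W_2^2(\mu,\eta)=\min_{p:\mu p=\nu}\int d^2\bigl(x,C(p_x)\bigr)\,\mu(dx)=\max_f\left\{\int Qf\,d\mu-\int f\,d\nu\right\},
\]
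where $f:E\to\R\cup\{+\infty\}$ ranges over the $\nu$-integrable l.s.c.\ convex functions.
If $p$ and $f$ are optimal, then for $\mu$-almost every $x$ the point $T(x)$ is both the metric projection of $x$ to $C(p_x)$ and the unique minimizer of $f+d^2(x,\,\cdot\,)$.
\end{thmintro}

We prove both statements, together with their versions for $\kappa>0$ \cite[Theorems 2.1 and 3.4]{GMO26}, under the original hypotheses and with the original constants.

The proof in \cite{GMO26}, the only one we know in this generality, starts from the middle problem.
It establishes a Hausdorff stability estimate for $q\mapsto C(q)$, applies the existence, duality and dual attainment theorem of weak transport \cite{BPRS25}, convexifies the potential by taking two envelopes, and derives regularity from cyclical monotonicity for weak costs.
We need none of these steps, because we start from the problem on the right.
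A maximizing sequence has a $\Gamma$-convergent subsequence, and its limit $f$ is a maximizer by Fatou's lemma.
Moving $f$ slightly towards another convex function shows that the proximal map $T$ of $f$ satisfies $T_\#\mu\lc\nu$ and that there is no duality gap.
Theorem~\ref{thm:BS} follows, since proximal maps are $1$-Lipschitz.
Kernels enter only afterwards.

Several ingredients have well-known sources.
Reading a transport map off the first variation of a dual problem is Gangbo's approach to Brenier's theorem \cite{Gan94}.
In $\R^d$, dual maximizers are constructed in \cite{GJ20,Rua26}; the argument of \cite{Rua26} also ends with Fatou's lemma, but gets its compactness from conjugation and finite dimension, where we use $\Gamma$-convergence.
Our construction of the kernel combines Kantorovich duality with a minimax theorem, as is done for martingale transport in \cite{BHP13}; a proof of Strassen's theorem in $\R^d$ along these lines is in \cite[Appendix F.1]{Mro26}.
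The regularization in Lemma~\ref{lem:countable} is the one used in \cite{Yok16,GMO26}.

Section~\ref{sec:cat} fixes the setting and recalls the properties of proximal maps.
Section~\ref{sec:dual} states and proves the main theorem for all $\kappa\ge0$.
Section~\ref{sec:reg} is a complement, not needed for that proof, which shows that the optimal map is Lipschitz for $\kappa>0$ as well.

\section{$\CAT(\kappa)$ spaces and convex functions}\label{sec:cat}

\subsection{Setting}

From now on, $E$ is a complete separable $\CAT(\kappa)$ space with $\kappa\ge0$ (see \cite{BH99}), $\mu,\nu\in\cP_2(E)$, and $S:=\supp\mu$.
Geodesics have constant speed and are parametrized by $[0,1]$.
If $\kappa=0$, put $D:=E$ and $k:=2$.
If $\kappa>0$, we assume as in \cite{GMO26} that $\nu$ is concentrated on a closed convex set $D$ with
\begin{equation}\label{eq:local}
\ep:=\sup_{x\in S,\,y\in D}d(x,y)<\frac{\pi}{2\sqrt\kappa},
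\end{equation}
and put $k:=2\sqrt\kappa\,\ep/\tan(\sqrt\kappa\,\ep)>0$.
We leave aside the trivial case $\ep=0$, where $S=D$ is a single point.
A base point $o\in D$ is fixed throughout.

We use three standard geometric facts.
\begin{itemize}
\item[(G1)] Two points of $D$ are joined by a unique geodesic, which depends continuously on its endpoints \cite[Proposition II.1.4]{BH99}.
\item[(G2)] For $x\in S$ and every geodesic $(y_t)$ in $D$,
\[
d^2(x,y_t)\le(1-t)d^2(x,y_0)+t\,d^2(x,y_1)-\tfrac k2\,t(1-t)\,d^2(y_0,y_1).
\]
This is the $\CAT(0)$ inequality if $\kappa=0$; see \cite[Proposition 3.1]{Oht07} if $\kappa>0$.
\item[(G3)] If $\kappa=0$, any four points satisfy Reshetnyak's inequality \cite[Proposition 2.4]{Stu03}:
\[
d^2(x,v)+d^2(x',u)-d^2(x,u)-d^2(x',v)\le2\,d(x,x')\,d(u,v).
\]
\end{itemize}

\subsection{Convex functions and convex order}\label{sec:order}

Let $\cC$ be the set of l.s.c.\ convex functions $f:D\to\R\cup\{+\infty\}$ that are finite somewhere.
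Each $f\in\cC$ satisfies
\begin{equation}\label{eq:linear}
f\ge-a\bigl(1+d(o,\,\cdot\,)\bigr)\qquad\text{for some }a\ge0.
\end{equation}
Indeed, if $f(z)<+\infty$, then $f\ge f(z)-1$ on a closed ball of some radius $r>0$ around $z$, and convexity along geodesics from $z$ gives $f\ge f(z)-1-d(z,\,\cdot\,)/r$ everywhere.
The same argument works on $E$, so the integrals defining the convex order always exist in $\R\cup\{+\infty\}$.

For $q\in\cP_1(D)$ and $\eta\in\cP_1(E)$, we have
\begin{equation}\label{eq:order}
\eta\lc q\iff\eta(D)=1\ \text{ and }\int h\,d\eta\le\int h\,dq\ \text{ for all }h\in\cC,
\end{equation}
as one sees by extending functions by $+\infty$ outside $D$ and by restricting them to $D$.
It suffices to test nonnegative $h$: apply the inequality to $\max(h,-n)+n$ and let $n\to\infty$.
The set $C(q)$ is contained in $D$, and it is closed, being an intersection of sublevel sets of l.s.c.\ functions.

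We will use the following remark twice.
Let $g:D\to[0,+\infty]$ be l.s.c., let $z\in D$, and let $\rho:D\to[0,+\infty)$ satisfy $\rho(z)=0$ and $\rho\ge c\,d^m(z,\,\cdot\,)$ for some $c,m>0$.
Then
\begin{equation}\label{eq:penalty}
\inf_D\,(g+s\rho)\ \uparrow\ g(z)\qquad\text{as }s\uparrow+\infty.
\end{equation}
Indeed, the infimum is at most $g(z)$; and if $b<g(z)$, then $g>b$ on a ball around $z$, while $s\rho>b$ outside this ball for large $s$.

\subsection{Proximal maps}

For $f\in\cC$, put $Qf(x):=\inf_{y\in D}\{f(y)+d^2(x,y)\}$.
The next lemma is classical for $\kappa=0$ \cite{Jos95,May98}.
The passage from \eqref{eq:twopoint} to \eqref{eq:modulus} is as in \cite[Section 3]{GMO26}.

\begin{lem}\label{lem:prox}
Let $f\in\cC$.
Then $Qf$ is finite and $\mu$-integrable.
For every $x\in S$, the function $f+d^2(x,\,\cdot\,)$ has a unique minimizer $T_f(x)$ on $D$, and
\begin{equation}\label{eq:growth}
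f(y)+d^2(x,y)\ge Qf(x)+\tfrac k2\,d^2\bigl(y,T_f(x)\bigr),\qquad\forall y\in D.
\end{equation}
Moreover, for all $x,x'\in S$,
\begin{equation}\label{eq:modulus}
d\bigl(T_f(x),T_f(x')\bigr)\le
\begin{cases}
d(x,x')&\text{if }\kappa=0,\\[2pt]
\bigl(2\tan(\sqrt\kappa\,\ep)/\sqrt\kappa\bigr)^{1/2}\,d(x,x')^{1/2}&\text{if }\kappa>0.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
As an infimum of continuous functions, $Qf$ is upper semicontinuous.
If $f(z)<+\infty$, then \eqref{eq:linear} gives $-a(1+d(o,x))-a^2/4\le Qf(x)\le f(z)+d^2(x,z)$, whence the first claim.

Fix $x\in S$ and put $g:=f+d^2(x,\,\cdot\,)$.
By (G2), for $y_0,y_1\in D$ and $0<t<1$,
\[
Qf(x)\le(1-t)g(y_0)+t\,g(y_1)-\tfrac k2\,t(1-t)\,d^2(y_0,y_1).
\]
The choice $t=1/2$ shows that minimizing sequences of $g$ are Cauchy.
Since $D$ is complete and $g$ is l.s.c., there is a unique minimizer $T_f(x)$.
Taking $y_0=T_f(x)$, subtracting $(1-t)Qf(x)$, dividing by $t$ and letting $t\to0$ gives \eqref{eq:growth}.

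Finally, let $u=T_f(x)$ and $v=T_f(x')$.
Adding \eqref{eq:growth} at $(x,v)$ and at $(x',u)$, we get
\begin{equation}\label{eq:twopoint}
k\,d^2(u,v)\le d^2(x,v)+d^2(x',u)-d^2(x,u)-d^2(x',v).
\end{equation}
If $\kappa=0$, apply (G3).
If $\kappa>0$, the functions $d^2(\,\cdot\,,u)$ and $d^2(\,\cdot\,,v)$ are $2\ep$-Lipschitz on $S$, so the right side is at most $4\ep\,d(x,x')$.
In both cases \eqref{eq:modulus} follows.
\end{proof}

\section{A dual formulation}\label{sec:dual}

\subsection{Definition and main result}

Let $\cF$ be the set of $\nu$-integrable functions in $\cC$, and put
\[
J(f):=\int Qf\,d\mu-\int f\,d\nu,\qquad M:=\sup_{f\in\cF}J(f).
\]
Only the values of $f$ on $D$ enter $J$, so it makes no difference whether the competitors are defined on $D$ or on $E$.
For $\kappa=0$, the following statement contains Theorems~\ref{thm:BS} and~\ref{thm:structure}.
By convention, $d(x,\varnothing)=+\infty$.

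\begin{thm}\label{thm:main}
Let $E$ be a complete separable $\CAT(\kappa)$ space, $\kappa\ge0$, and let $\mu,\nu\in\cP_2(E)$ satisfy \eqref{eq:local} if $\kappa>0$.
Then
\[
\min_{\eta\lc\nu}W_2^2(\mu,\eta)=\min_{p:\mu p=\nu}\int d^2\bigl(x,C(p_x)\bigr)\,\mu(dx)=\max_{f\in\cF}J(f),
\]
all three extrema being attained, and the first problem has a unique solution $\bmu$.
There is a map $T:S\to D$ with the following properties.
\begin{enumerate}
\item The only optimal plan from $\mu$ to $\bmu$ is $(\mathrm{id},T)_\#\mu$.
\item For every optimal kernel $p$ and $\mu$-almost every $x$, the point $T(x)$ is the unique point of $C(p_x)$ nearest to $x$.
\item For every maximizer $f$, we have $T=T_f$ on $S$.
In particular, $T$ satisfies \eqref{eq:modulus}.
\end{enumerate}
\end{thm}

\subsection{Study of the dual functional}

We need the classical sequential compactness of $\Gamma$-convergence \cite[Chapter 8]{DM93}, which requires only separability.
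We recall its proof.

\begin{lem}\label{lem:gamma}
Every sequence of functions $f_n:D\to[-\infty,+\infty]$ has a subsequence, not relabeled, for which there is an l.s.c.\ function $f:D\to[-\infty,+\infty]$ such that, for every $y\in D$,
\begin{itemize}
\item[(a)] $f(y)\le\liminf_nf_n(y_n)$ for every sequence $y_n\to y$;
\item[(b)] $f(y)=\lim_nf_n(y_n)$ for some sequence $y_n\to y$.
\end{itemize}
\end{lem}

\begin{proof}
By diagonal extraction, we may assume that $\inf_Uf_n$ converges in $[-\infty,+\infty]$ for each $U$ in a countable base of open sets.
Put $f(y):=\sup_{U\ni y}\lim_n\inf_Uf_n$.
This function is l.s.c.\ and satisfies (a).
If $f(y)=+\infty$, then (b) holds with $y_n=y$.
Otherwise, take real numbers $b_j>f(y)$ decreasing to $f(y)$ and basic sets $U_j\ni y$ with diameters tending to $0$.
There are $n_1<n_2<\cdots$ such that $\inf_{U_j}f_n<b_j$ for $n\ge n_j$.
For $n_j\le n<n_{j+1}$, pick $y_n\in U_j$ with $f_n(y_n)<b_j$.
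In view of (a), this sequence satisfies (b).
\end{proof}

\begin{prop}\label{prop:max}
The supremum $M$ is finite and attained.
\end{prop}

\begin{proof}
The functions $A(x):=\int d^2(x,y)\,\nu(dy)$ and $B(y):=\int d^2(x,y)\,\mu(dx)$ are continuous, with $A\in L^1(\mu)$ and $B\in L^1(\nu)$.
Since $J(0)\ge0$ and $J$ is invariant under the addition of constants, there is a maximizing sequence with $\int f_n\,d\nu=0$ and $\int Qf_n\,d\mu=J(f_n)\ge0$.
Integrating $Qf_n(x)\le f_n(y)+d^2(x,y)$ in one variable or the other gives
\[
Qf_n\le A\qquad\text{and}\qquad f_n\ge-B.
\]
In particular, $M<+\infty$.

Let $f$ be given by Lemma~\ref{lem:gamma}.
By (b), $f\ge-B$.
To see that $f$ is convex, take a geodesic $(y_t)$ in $D$, approximate its endpoints by $y_0^n$ and $y_1^n$ as in (b), and join these by geodesics $(y_t^n)$.
By (G1) and (a),
\[
f(y_t)\le\liminf_nf_n(y_t^n)\le(1-t)f(y_0)+t\,f(y_1).
\]
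By (a) again, $f\le\liminf_nf_n$, so Fatou's lemma gives $\int f\,d\nu\le0$.
Thus $f\in\cF$.

For $y_n\to y$ as in (b), we have $Qf_n(x)\le f_n(y_n)+d^2(x,y_n)\to f(y)+d^2(x,y)$.
Hence $\limsup_nQf_n\le Qf$, and Fatou's lemma applied to $A-Qf_n$ gives
\[
M=\lim_n\int Qf_n\,d\mu\le\int Qf\,d\mu\le J(f).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:variation}
Let $f$ be a maximizer of $J$ and $T=T_f$.
Then
\[
\int d^2\bigl(x,T(x)\bigr)\,\mu(dx)\le M\qquad\text{and}\qquad T_\#\mu\lc\nu.
\]
\end{prop}

\begin{proof}
Let $h\in\cF$ be nonnegative.
For $s>0$, put $f_s:=(sf+h)/(s+1)\in\cF$ and
\[
m_s(x):=\inf_{y\in D}\Bigl\{h(y)+d^2(x,y)+\tfrac{sk}2\,d^2\bigl(y,T(x)\bigr)\Bigr\},\qquad x\in S.
\]
The function $m_s$ is nonnegative, and it is upper semicontinuous because $T$ is continuous.
Multiply \eqref{eq:growth} by $s$, add $h(y)+d^2(x,y)$, and take the infimum over $y$.
This gives $(s+1)Qf_s\ge s\,Qf+m_s$, and therefore
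\[
(s+1)M\ge(s+1)J(f_s)\ge sM+\int m_s\,d\mu-\int h\,d\nu.
\]
Cancel $sM$ and let $s\to\infty$.
By \eqref{eq:penalty} and monotone convergence,
\[
\int d^2\bigl(x,T(x)\bigr)\,\mu(dx)+\int h\circ T\,d\mu\le M+\int h\,d\nu.
\]
The choice $h=0$ proves the first claim, and shows that $T_\#\mu\in\cP_2(D)$.
Replacing $h$ by $nh$, dividing by $n$ and letting $n\to\infty$ gives $\int h\circ T\,d\mu\le\int h\,d\nu$.
This inequality is trivial for nonnegative $h\in\cC\setminus\cF$, so $T_\#\mu\lc\nu$ by \eqref{eq:order}.
\end{proof}

\subsection{Solution of the projection problem}\label{sec:projection}

We can now prove everything in Theorem~\ref{thm:main} that does not involve kernels.

\begin{proof}[Proof of Theorem~\ref{thm:main}, first part]
Let $f$ be any maximizer of $J$, and put $T:=T_f$ and $\bmu:=T_\#\mu$.
Let $\eta\lc\nu$ and $\pi\in\Pi(\mu,\eta)$.
Then $\pi$ is concentrated on $S\times D$, and $\int f\,d\eta\le\int f\,d\nu$.
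Integrating \eqref{eq:growth} against $\pi$, we obtain
\begin{equation}\label{eq:gap}
\int d^2(x,y)\,\pi(dxdy)\ge M+\frac k2\int d^2\bigl(y,T(x)\bigr)\,\pi(dxdy).
\end{equation}
In particular,
\[
W_2^2(\mu,\eta)\ge M+\tfrac k2\,W_2^2(\bmu,\eta).
\]
By Proposition~\ref{prop:variation}, $\bmu\lc\nu$ and the plan $(\mathrm{id},T)_\#\mu$ costs at most $M$.
So the projection problem has value $M$, its only solution is $\bmu$, and this plan is optimal.
By \eqref{eq:gap}, every optimal plan from $\mu$ to $\bmu$ is concentrated on the graph of $T$, which proves (1).

Since $f$ was arbitrary, (1) shows that the proximal maps of any two maximizers agree $\mu$-almost everywhere.
Being continuous, they agree on $S$.
This proves (3).
\end{proof}

At this point the proof of Theorem~\ref{thm:BS} is complete.
We keep the notation $f$, $T$, $\bmu$ in what follows.

\subsection{Construction of a kernel}

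To handle convex means we use one more geometric fact.
\begin{itemize}
\item[(G4)] There is a Lipschitz function $\Phi:D\times D\to[0,+\infty)$, vanishing on the diagonal and with $\Phi\ge c\,d^m$ for some $c,m>0$, such that $t\mapsto\Phi(y_t,z_t)$ is convex for all geodesics $(y_t)$, $(z_t)$ in $D$.
\end{itemize}
For $\kappa=0$, take $\Phi=d$ \cite[Corollary 2.5]{Stu03}.
For $\kappa>0$, the set $D$ lies in the closed ball of radius $\ep$ around any $x_0\in S$, and we take Kendall's function \cite{Ken91}
\[
\Phi(y,z)=\left(\frac{1-\cos\bigl(\sqrt\kappa\,d(y,z)\bigr)}{\cos\bigl(\sqrt\kappa\,d(x_0,y)\bigr)\cos\bigl(\sqrt\kappa\,d(x_0,z)\bigr)-\beta}\right)^{N}.
\]
By Yokota's theorem \cite[Theorem A]{Yok16}, it is jointly convex on that ball for suitable $0<\beta<\cos^2(\sqrt\kappa\,\ep)$ and $N\ge1$.
The other properties can be read on the formula.

\begin{lem}\label{lem:countable}
There is a countable set $\cH$ of convex Lipschitz functions on $D$ such that, for all $z\in D$ and $q\in\cP_1(D)$,
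\[
z\in C(q)\iff h(z)\le\int h\,dq\ \text{ for all }h\in\cH.
\]
\end{lem}

\begin{proof}
Consider the convex $1$-Lipschitz functions on $D$ that vanish at $o$.
Restriction to a countable dense subset of $D$ embeds them in the separable metrizable space $\R^{\mathbb N}$.
So there is a countable family $\cH$ of them such that each of them is the limit of a sequence in $\cH$, pointwise on the dense subset and hence on $D$.

Suppose that $h(z)\le\int h\,dq$ for all $h\in\cH$.
Since $|h|\le d(o,\,\cdot\,)$, dominated convergence, scaling and the addition of constants extend this inequality to all convex Lipschitz functions.
Now let $h\in\cC$ be nonnegative.
By (G4), the functions $h_n:=\inf_{y\in D}\{h(y)+n\Phi(y,\,\cdot\,)\}$ are Lipschitz, and they are convex as partial infima of jointly convex functions.
They increase to $h$ by \eqref{eq:penalty}.
Hence $h(z)\le\int h\,dq$, and $z\in C(q)$ by \eqref{eq:order}.
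The converse is clear.
\end{proof}

\begin{prop}\label{prop:kernel}
There is a kernel $p$ with $\mu p=\nu$ and $T(x)\in C(p_x)$ for $\mu$-almost every $x$.
\end{prop}

\begin{proof}
Let $\cG$ be the convex cone of finite sums $G(x,y)=\sum_i\chi_i(x)h_i(y)$ on $S\times D$, where $h_i\in\cH$ and each $\chi_i$ is nonnegative, bounded and continuous.
For $\pi\in\Pi(\mu,\nu)$ and $G\in\cG$, put
\[
L(\pi,G):=\int G\,d\pi-\int G\bigl(x,T(x)\bigr)\,\mu(dx).
\]
Each $G$ is continuous and satisfies $|G(x,y)|\le K\,d(o,y)$ for some $K$.
As the second marginal is fixed, $L(\,\cdot\,,G)$ is continuous on the weakly compact convex set $\Pi(\mu,\nu)$.
The Kantorovich duality \cite[Theorem 1.3]{Vil03}, for the nonnegative continuous cost $K\,d(o,y)-G(x,y)$, states that
\[
\max_{\pi\in\Pi(\mu,\nu)}\int G\,d\pi=\inf_{\varphi,\psi}\left\{\int\varphi\,d\mu+\int\psi\,d\nu\right\},
\]
where $\varphi,\psi$ are real valued, integrable, and satisfy $\varphi(x)+\psi(y)\ge G(x,y)$ on $S\times D$.
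For such a pair, the function $g:=\sup_{x\in S}\{G(x,\,\cdot\,)-\varphi(x)\}$ belongs to $\cC$ and satisfies $g\le\psi$.
Since $\bmu\lc\nu$,
\[
\int G\bigl(x,T(x)\bigr)\,\mu(dx)\le\int\varphi\,d\mu+\int g\,d\bmu\le\int\varphi\,d\mu+\int\psi\,d\nu.
\]
Thus $\max_\pi L(\pi,G)\ge0$ for every $G\in\cG$.

The minimax theorem \cite[Theorem 2]{Fan53} gives $\max_\pi\inf_GL=\inf_G\max_\pi L$, because $L$ is affine in each variable on a product of convex sets, and continuous in the variable $\pi$, which ranges over a compact set.
So a single plan $\pi(dxdy)=p_x(dy)\mu(dx)$ satisfies $L(\pi,G)\ge0$ for all $G\in\cG$.
In particular,
\[
\int\chi(x)\left(\int h\,dp_x-h\bigl(T(x)\bigr)\right)\mu(dx)\ge0
\]
for all $h\in\cH$ and all bounded continuous $\chi\ge0$.
Hence $h(T(x))\le\int h\,dp_x$ for $\mu$-almost every $x$, simultaneously for all $h$ in the countable set $\cH$.
We conclude by Lemma~\ref{lem:countable}.
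\end{proof}

\subsection{End of the proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}, second part]
Let $p$ be any kernel with $\mu p=\nu$.
After a change on a $\mu$-null set, $p_x\in\cP_2(D)$ for all $x$.
By Lemma~\ref{lem:countable}, the set $\{(x,z):z\in C(p_x),\ d(x,z)<r\}$ is Borel for every $r$.
Its projection $\{x:d(x,C(p_x))<r\}$ is analytic, hence $\mu$-measurable, so the cost $\int d^2(x,C(p_x))\,\mu(dx)$ is well defined.

Put $\ell(x):=Qf(x)-\int f\,dp_x$, so that $\ell\in L^1(\mu)$ and $\int\ell\,d\mu=M$.
For $x\in S$ and $z\in C(p_x)$, we have $f(z)\le\int f\,dp_x$, and \eqref{eq:growth} gives
\begin{equation}\label{eq:kernelgap}
d^2(x,z)\ge\ell(x)+\tfrac k2\,d^2\bigl(z,T(x)\bigr).
\end{equation}
Thus $d^2(x,C(p_x))\ge\ell(x)$, and every kernel costs at least $M$.
The kernel of Proposition~\ref{prop:kernel} costs at most $\int d^2(x,T(x))\,\mu(dx)=M$.
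So the second minimum is attained and equals $M$.

If $p$ is optimal, then $d^2(x,C(p_x))=\ell(x)<+\infty$ for $\mu$-almost every $x$.
For such $x$, \eqref{eq:kernelgap} shows that every sequence in $C(p_x)$ minimizing the distance to $x$ converges to $T(x)$.
Since $C(p_x)$ is closed, this proves (2).
\end{proof}

\section{Regularity of the optimal map in positive curvature}\label{sec:reg}

For $\kappa>0$, the bound \eqref{eq:modulus} is the H\"older estimate of \cite{GMO26}.
The exponent can be raised to $1$ with the first variation formula, a tool used in \cite{OP17} for the contraction of gradient flows.
Lipschitz bounds are known for metric projections, which are the proximal maps of indicator functions; see \cite{AFLN16}.

\begin{prop}\label{prop:lip}
If $\kappa>0$, the map $T$ of Theorem~\ref{thm:main} satisfies
\[
d\bigl(T(x),T(x')\bigr)\le\frac{d(x,x')}{\cos(\sqrt\kappa\,\ep)},\qquad\forall x,x'\in S.
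\]
\end{prop}

\begin{proof}
By scaling, we may take $\kappa=1$.
Let $u=T(x)$, $v=T(x')$, suppose that $\delta:=d(u,v)>0$, and let $(u_t)$ be the geodesic from $u$ to $v$.
For $w\in S$, define the complex number $\xi(w):=d(u,w)\,e^{i\angle_u(w,v)}$, where $\angle_u$ is the Alexandrov angle and $\xi(w):=0$ if $w=u$.
By the first variation formula \cite[Corollary II.3.6]{BH99}, the right derivative of $d^2(w,u_t)$ at $t=0$ is $-2\delta\operatorname{Re}\xi(w)$.
We have
\begin{align*}
f(v)-f(u)&\ge2\delta\operatorname{Re}\xi(x),\\
d^2(x',v)-d^2(x',u)&\ge-2\delta\operatorname{Re}\xi(x')+\tfrac k2\delta^2,\\
f(u)+d^2(x',u)-f(v)-d^2(x',v)&\ge\tfrac k2\delta^2.
\end{align*}
The first line is obtained by differentiating $f(u)+d^2(x,u)\le(1-t)f(u)+tf(v)+d^2(x,u_t)$ at $t=0$, the second by differentiating (G2), and the third is \eqref{eq:growth}.
Their sum gives $k\delta\le2\,|\xi(x)-\xi(x')|$.

Identify $\mathbb C$ with a tangent plane of the unit sphere, with exponential map $\mathrm{Exp}$.
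By the triangle inequality for angles, the angle between $\xi(x)$ and $\xi(x')$ is at most $\angle_u(x,x')$.
Hinge comparison \cite[Proposition II.1.7]{BH99} then shows that $\mathrm{Exp}\,\xi(x)$ and $\mathrm{Exp}\,\xi(x')$ are at spherical distance at most $d(x,x')$; this is trivial if $x=u$ or $x'=u$.
Both points lie in the spherical cap of radius $\ep$, which is convex and on which the differential of $\mathrm{Exp}^{-1}$ has norm at most $\ep/\sin\ep$.
Hence $|\xi(x)-\xi(x')|\le(\ep/\sin\ep)\,d(x,x')$.
Since $k=2\ep/\tan\ep$, we get $\delta\le d(x,x')/\cos\ep$.
\end{proof}

\begin{rem}
The constant is sharp for every $\ep$.
On the unit sphere, let $D$ be an arc of the equator of length $\delta<\ep$, with endpoints $u,v$.
Let $x,x'$ lie due north of $u,v$, at the latitude $\theta$ given by $\cos\theta\cos\delta=\cos\ep$.
Take $\mu$ and $\nu$ uniform on $\{x,x'\}$ and $\{u,v\}$.
Every $\eta\lc\nu$ is concentrated on $D$, so $W_2(\mu,\eta)\ge\theta$, and therefore $T(x)=u$ and $T(x')=v$.
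As $\delta\to0$, the ratio $d(u,v)/d(x,x')$ tends to $1/\cos\ep$.
\end{rem}

\end{document}
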